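\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\der}{\,\mathrm{d}}

\begin{document}

\title[A pointwise proof of G\^ateaux differentiability]{A pointwise proof of G\^ateaux differentiability on infinite-dimensional Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


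\begin{abstract}
Le Donne, Li and Moisala extended Rademacher's theorem to metric scalable groups by applying Pansu's theorem to their Carnot subgroups. We give a short proof of their result that does not use Pansu's theorem and contains its real-valued case. To a Lipschitz function we attach countably many distance functions, and we show that it is G\^ateaux differentiable wherever it and these functions have derivatives along a set of generators. This step takes place at a single point and involves no measure. The rest is Lebesgue's theorem on the real line and Tonelli's theorem. The argument builds on ideas of Pansu, of Preiss and Zaj\'{\i}\v{c}ek, and of De Philippis, Marchese, Merlo, Pinamonti and Rindler.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ has a differential outside a Lebesgue null set. Aronszajn \cite{Aronszajn} proved a version for separable Banach spaces, and Pansu \cite{Pansu} proved one for Carnot groups. Le Donne, Li and Moisala \cite{LLM} joined the two in a theorem about groups that may be both infinite dimensional and nonabelian. Direct limits of such groups are treated in \cite{MP}, and their null sets are studied further in \cite{EGLL}.

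The proof in \cite{LLM} applies Pansu's theorem on the cosets of an increasing sequence of Carnot subgroups and then passes to the closure. The second step is easy, so the difficulty lies in Pansu's theorem. There one has to get from derivatives in two directions to the derivative along their product. Pansu does this at density points of a set on which the difference quotients converge uniformly; see \cite[Section 10.3]{LeDonne} for an exposition. For real-valued functions, one can instead use Lebesgue points of the horizontal gradient and a Morrey-type inequality \cite{MSC}, or porous sets together with estimates on conjugation and on horizontal paths \cite{PS}. Each of these proofs relies on the Lebesgue differentiation theorem for the doubling Haar measure of a Carnot group.

The proof given here works directly in the infinite-dimensional group. It uses no density or covering theorem on a group, neither Egorov's nor Lusin's theorem, no weak derivatives, and no quantitative estimate on the group law. Its only differentiability input is Lebesgue's theorem that a Lipschitz function from $\R$ to $\R$ is differentiable almost everywhere.

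We first recall the setting of \cite{LLM}.

\begin{definition}[Metric scalable group]
Let $G$ be a topological group with identity $e$, whose topology is induced by a left-invariant distance $d$. Let $(t,p)\mapsto\delta_t(p)$ be a continuous map from $\R\times G$ to $G$. We call $(G,\delta,d)$ a \emph{metric scalable group} if $\delta_0\equiv e$, the map $\delta_t$ is an automorphism for $t\neq0$, and
\[
\delta_s\circ\delta_t=\delta_{st},\qquad d(\delta_t(p),\delta_t(q))=|t|\,d(p,q)
\]
for all $s,t\in\R$ and $p,q\in G$.
\end{definition}

\begin{definition}[Derivatives]
For $f\colon G\to\R$, $p,u\in G$ and $t\neq0$, put
\[
\Delta_tf(p,u):=\frac{f(p\,\delta_t(u))-f(p)}{t},\qquad
\partial_uf(p):=\lim_{t\to0}\Delta_tf(p,u),
\]
the latter whenever the two-sided limit exists in $\R$. The function $f$ is \emph{G\^ateaux differentiable} at $p$ if $u\mapsto\partial_uf(p)$ is defined on all of $G$ and is a continuous homomorphism from $G$ to $\R$.
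\end{definition}

A \emph{Carnot group} is a connected, simply connected Lie group $N$ with a decomposition $\Lie(N)=V_1\oplus\dots\oplus V_s$ such that $[V_1,V_k]=V_{k+1}$ for $1\le k\le s$, where $V_{s+1}=\{0\}$. Its dilation by $t\ne0$ is the automorphism whose differential is multiplication by $t^k$ on $V_k$. We call the elements of $\exp(V_1)$ \emph{horizontal}. A \emph{Carnot subgroup} of $G$ is a dilation-invariant subgroup that, with the induced topology and the maps $\delta_t$, is isomorphic to a Carnot group with its dilations. We write $\vol_N$ for a Haar measure on $N$.

\begin{definition}[Filtrations and negligible sets]
A \emph{filtration by Carnot subgroups} of $G$ is an increasing sequence $(N_m)_{m\in\N}$ of Carnot subgroups with dense union. A Borel set $\Omega\subseteq G$ is \emph{$(N_m)_m$-negligible} if it can be written as $\Omega=\bigcup_m\Omega_m$, with $\Omega_m$ Borel and
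\[
\vol_{N_m}(N_m\cap x\Omega_m)=0\qquad\text{for all }m\in\N\text{ and }x\in G.
\]
\end{definition}

The following is the main theorem of \cite{LLM}. There $G$ is also assumed to be complete, which the proof will not need.

\begin{theorem}\label{th:main}
Let $G$ be a metric scalable group and let $f\colon G\to\R$ be Lipschitz. Then $f$ is G\^ateaux differentiable at every point outside a Borel set $\Omega\subseteq G$ that is $(N_m)_m$-negligible for all filtrations $(N_m)_{m\in\N}$ of $G$ by Carnot subgroups.
\end{theorem}

We deduce it from a criterion that mentions neither measures nor Carnot subgroups.

\begin{proposition}\label{p:criterion}
Let $G$ be a metric scalable group, let $A=A^{-1}$ be a countable set that generates a dense subgroup of $G$, and let $f\colon G\to\R$ be Lipschitz. There is a countable family $\cF$ of Lipschitz functions on $G$ such that $f$ is G\^ateaux differentiable at every point $p$ at which $\partial_ag(p)$ exists for all $g\in\cF$ and all $a\in A$.
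\end{proposition}

The ingredients of the proof have a history. Differentiating along products of generators is Pansu's strategy, and the passage from a dense subgroup to $G$ is the one in \cite{LLM}. Sorting points by the rate of convergence of their difference quotients, and then discarding directionally porous sets, is the method of Preiss and Zaj\'{\i}\v{c}ek \cite{PZ} in Banach spaces. Pinamonti and Speight \cite{PS} adapted it to Carnot groups, with ordinary porosity. It is also well known that directional porosity is detected by the distance function; see \cite[Chapter 6]{BL}. For an earlier elementary proof in $\R^n$, see \cite{NZ}.

In the nonabelian setting, the closest argument we know is that of De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite[Propositions 6.2 and 6.3]{DMMPR}. For a Radon measure on a Carnot group, they show that the directions along which all Lipschitz maps are almost everywhere differentiable are closed under products. They differentiate a distance function in place of using density points, and they combine this with the theorems of Egorov and Lusin.

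Our contribution is the pointwise form of the argument. We build each word by adding letters on the \emph{left}, so that the base point is only ever displaced along one generator. We also fix all the auxiliary functions in advance. The induction on words then runs at a single point, and all it needs to know about noncommutativity is that multiplication is continuous.

Section~\ref{s:generators} contains the proof of Proposition~\ref{p:criterion}. In Section~\ref{s:negligible} we check that horizontal derivatives exist outside negligible sets, and in Section~\ref{s:proof} we combine the two to obtain Theorem~\ref{th:main}. Section~\ref{s:examples}, which the proof does not use, gives an example and two by-products.

\section{Derivatives along generators}\label{s:generators}

In this section $G$ is a metric scalable group and $f\colon G\to\R$ is $L$-Lipschitz.

\subsection{Elementary properties of difference quotients}

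For $t\neq0$, the map $u\mapsto p\,\delta_t(u)$ is a bijection of $G$ that multiplies distances by $|t|$. Hence
\begin{equation}\label{e:lip}
|\Delta_tf(p,u)-\Delta_tf(p,v)|\le L\,d(u,v).
\end{equation}
Since $\delta_t(uv)=\delta_t(u)\delta_t(v)$, we also have
\begin{equation}\label{e:product}
\Delta_tf(p,uv)-\Delta_tf(p,u)=\Delta_tf(p\,\delta_t(u),v).
\end{equation}

\begin{lemma}\label{l:dense}
Let $\Gamma$ be a dense subgroup of $G$. Then $f$ is G\^ateaux differentiable at $p$ if and only if $u\mapsto\partial_uf(p)$ is defined on $\Gamma$ and is a homomorphism there.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. By \eqref{e:lip}, the functions $\Delta_tf(p,\cdot)$ are all $L$-Lipschitz. They converge on a dense set as $t\to0$, so they converge everywhere, and the limit is $L$-Lipschitz. By continuity, the identity $\partial_{uv}f(p)=\partial_uf(p)+\partial_vf(p)$ extends from $\Gamma\times\Gamma$ to $G\times G$.
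\end{proof}

\subsection{Adding a letter: Proof of Proposition~\ref{p:criterion}}

Let $\Gamma$ be the countable subgroup generated by $A$. For $v\in\Gamma$, an open interval $I$ with rational endpoints, and an integer $n\geq1$, set
\[
E(v,I,n):=\{x\in G:\ \Delta_tf(x,v)\in I\text{ whenever }0<|t|<1/n\}.
\]
Let $\cF$ consist of $f$ and the $1$-Lipschitz functions $\dist(\cdot,E)$, where $E$ ranges over the nonempty sets of this form. This family is countable.

Fix a point $p$ at which $\partial_ag(p)$ exists for all $g\in\cF$ and $a\in A$. We claim that if $a\in A$, $v\in\Gamma$ and $\partial_vf(p)$ exists, then $\partial_{av}f(p)$ exists and
\begin{equation}\label{e:claim}
\partial_{av}f(p)=\partial_af(p)+\partial_vf(p).
\end{equation}

Take any open interval $I$ with rational endpoints that contains $\partial_vf(p)$. Then $p\in E:=E(v,I,n)$ for some $n$. The function $t\mapsto\dist(p\,\delta_t(a),E)$ is nonnegative, vanishes at $0$, and is differentiable at $0$ by the choice of $p$. Its derivative there is therefore zero. So for $t\neq0$ we can choose points $x_t\in E$ with
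\[
d(x_t,p\,\delta_t(a))=o(|t|)\qquad\text{as }t\to0.
\]
Write $x_t=p\,\delta_t(a_t)$. The last display says that $a_t\to a$, and hence also $a_tv\to av$. By \eqref{e:product} and the definition of $E$,
\[
\Delta_tf(p,a_tv)-\Delta_tf(p,a_t)=\Delta_tf(x_t,v)\in I\qquad\text{for }0<|t|<1/n.
\]
By \eqref{e:lip}, replacing $a_t$ by $a$ changes the left-hand side by at most $L\,d(a_tv,av)+L\,d(a_t,a)$, which tends to $0$. Since $\Delta_tf(p,a)\to\partial_af(p)$ and $\partial_vf(p)\in I$, we obtain
\[
\limsup_{t\to0}\,\bigl|\Delta_tf(p,av)-\partial_af(p)-\partial_vf(p)\bigr|\le\operatorname{length}(I).
\]
The interval $I$ can be arbitrarily short, so \eqref{e:claim} follows.

Starting from $\partial_ef(p)=0$ and applying \eqref{e:claim} repeatedly, we get
\[
\partial_{a_1\cdots a_k}f(p)=\partial_{a_1}f(p)+\dots+\partial_{a_k}f(p)\qquad\text{for all }a_1,\dots,a_k\in A.
\]
As $A=A^{-1}$, every element of $\Gamma$ is such a product. Thus $u\mapsto\partial_uf(p)$ is a homomorphism on $\Gamma$, and Lemma~\ref{l:dense} finishes the proof.
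\qed

\section{Negligible sets from horizontal lines}\label{s:negligible}

For a Lipschitz function $g\colon G\to\R$ and $u\in G$, set
\[
Z(g,u):=\{p\in G:\ \partial_ug(p)\text{ does not exist}\}.
\]

\begin{lemma}\label{l:borel}
The set $Z(g,u)$ is Borel, and $\partial_ug$ is a Borel function on its complement.
\end{lemma}

\begin{proof}
The functions $\Delta_tg(\cdot,u)$ are continuous and uniformly bounded. A supremum of continuous functions is lower semicontinuous, so
\[
\limsup_{t\to0}\Delta_tg(\cdot,u)=\inf_{n\ge1}\ \sup_{0<|t|<1/n}\Delta_tg(\cdot,u)
\]
is a bounded Borel function. Likewise, so is the lower limit. The two differ exactly on $Z(g,u)$, and they equal $\partial_ug$ elsewhere.
\end{proof}

We use two standard facts about a Carnot group $N$. First, $\vol_N$ is $\sigma$-finite and invariant under both left and right translations \cite[Proposition 1.2]{FS}. Second, the horizontal elements generate a dense subgroup of $N$. Indeed, the closure of that subgroup is a Lie subgroup whose Lie algebra contains $V_1$. This Lie algebra is then all of $\Lie(N)$, and $N$ is connected.

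\begin{lemma}\label{l:null}
If $a$ is a horizontal element of a Carnot subgroup $N$ of $G$, then $\vol_N(N\cap xZ(g,a))=0$ for every $x\in G$.
\end{lemma}

\begin{proof}
Write $Z:=Z(g,a)$ and $a=\exp(X)$ with $X\in V_1$. Then $\delta_s(a)=\exp(sX)$, so $\delta_{s+t}(a)=\delta_s(a)\delta_t(a)$. For $q\in G$, the function $h(s):=g(q\,\delta_s(a))$ therefore satisfies
\[
\frac{h(s+t)-h(s)}{t}=\Delta_tg(q\,\delta_s(a),a).
\]
The right-hand side is bounded by $\operatorname{Lip}(g)\,d(e,a)$ in absolute value. Thus $h$ is Lipschitz, and it fails to be differentiable at $s$ exactly when $q\,\delta_s(a)\in Z$. By Lebesgue's theorem,
\begin{equation}\label{e:lines}
\{s\in\R:\ q\,\delta_s(a)\in Z\}\text{ is Lebesgue null for every }q\in G.
\end{equation}
Right invariance, Tonelli's theorem and \eqref{e:lines} with $q=x^{-1}y$ now give
\begin{align*}
\vol_N(N\cap xZ)&=\int_0^1\!\int_N\chi_Z(x^{-1}y\,\delta_s(a))\der\!\vol_N(y)\der s\\
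&=\int_N\int_0^1\chi_Z(x^{-1}y\,\delta_s(a))\der s\der\!\vol_N(y)=0.\qedhere
\end{align*}
\end{proof}

\section{Differentiability of Lipschitz functions}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $G$ has no filtration by Carnot subgroups, take $\Omega=G$. Otherwise, let $\Omega$ be the set of points at which $f$ is not G\^ateaux differentiable. This set does not depend on a filtration, so we may fix an arbitrary filtration $(N_m)_m$ and show that $\Omega$ is Borel and $(N_m)_m$-negligible.

For each $m$, choose a countable dense subset $A_m=A_m^{-1}$ of the set of horizontal elements of $N_m$. Let $\Gamma$ be the countable group generated by $A:=\bigcup_mA_m$. The closure of $\Gamma$ is a closed subgroup that contains the horizontal elements of every $N_m$. Hence it contains every $N_m$, and so it equals $G$.

By Lemma~\ref{l:dense}, we have $p\notin\Omega$ if and only if, for all $u,v\in\Gamma$, the derivatives in $\partial_{uv}f(p)=\partial_uf(p)+\partial_vf(p)$ exist and the equality holds. By Lemma~\ref{l:borel}, these are countably many Borel conditions. Thus $\Omega$ is Borel.

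Let $\cF$ be the family given by Proposition~\ref{p:criterion} for $A$ and $f$, and define the Borel sets
\[
\Omega_m:=\Omega\cap\bigcup_{g\in\cF}\ \bigcup_{a\in A_m}Z(g,a).
\]
The proposition says that $\Omega=\bigcup_m\Omega_m$. Since $\cF$ and $A_m$ are countable, Lemma~\ref{l:null} gives $\vol_{N_m}(N_m\cap x\Omega_m)=0$ for all $m\in\N$ and $x\in G$.
\end{proof}

\section{An example and two consequences}\label{s:examples}

\begin{example}
Here is how the auxiliary functions detect a bad point. On $\R^2$, the function $f(x,y)=\min\{|x|,|y|\}$ has vanishing partial derivatives at the origin but is not differentiable there. Take $v=(0,1)$ and $I=(-\frac12,\frac12)$. The set $E=E(v,I,1)$ contains the origin and is contained in $\{|y|\ge|x|\}$. Hence $\dist((t,0),E)\ge|t|/\sqrt2$, and $\dist(\cdot,E)$ has no derivative at the origin in the direction $(1,0)$.
\end{example}

\begin{remark}
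Suppose that $G$ is itself a Carnot group, and take $N_m=G$ for all $m$. Then $\Omega$ has Haar measure zero. For $p\notin\Omega$, the convergence of $\Delta_tf(p,\cdot)$ is uniform on compact sets by \eqref{e:lip}. This is Pansu's theorem for real-valued functions.
\end{remark}

\begin{remark}
The proof also gives an exceptional set of Aronszajn's type. Suppose that the maps $t\mapsto\delta_t(a_n)$, $n\in\N$, are one-parameter subgroups that together generate a dense subgroup of $G$. Apply Proposition~\ref{p:criterion} to
\[
A=\{\delta_r(a_n):\ n\in\N,\ r\in\Q\setminus\{0\}\},
\]
and note that $Z(g,\delta_r(a_n))=Z(g,a_n)$ for $r\neq0$. The nondifferentiability set of $f$, which is Borel as in Section~\ref{s:proof}, is then covered by the Borel sets $\bigcup_{g\in\cF}Z(g,a_n)$. The proof of \eqref{e:lines} used only the one-parameter property, so the $n$-th of these sets is null on every line $s\mapsto q\,\delta_s(a_n)$. When each initial segment $a_1,\dots,a_m$ generates a Carnot subgroup, this conclusion is known from \cite{LLM}, where it requires a further decomposition theorem for Haar null sets.
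\end{remark}

\begin{thebibliography}{DMMPR}

\bibitem[Aro]{Aronszajn}
N.~Aronszajn, \emph{Differentiability of Lipschitzian mappings between Banach spaces}, Studia Math. \textbf{57} (1976), 147--190.

\bibitem[BL]{BL}
Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis. Vol.~1}, Amer. Math. Soc. Colloq. Publ., vol.~48, American Mathematical Society, 2000.

\bibitem[DMMPR]{DMMPR}
G.~De Philippis, A.~Marchese, A.~Merlo, A.~Pinamonti, and F.~Rindler, \emph{On the converse of Pansu's theorem}, arXiv:2211.06081.

\bibitem[EGLL]{EGLL}
N.~Eldredge, M.~Gordina, E.~Le Donne, and S.~Li, \emph{Notions of null sets in infinite-dimensional Carnot groups}, arXiv:2304.14524.

\bibitem[FS]{FS}
G.~B. Folland and E.~M. Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes, vol.~28, Princeton University Press, 1982.

\bibitem[LD]{LeDonne}
E.~Le Donne, \emph{Metric Lie groups. Carnot-Carath\'eodory spaces from the homogeneous viewpoint}, arXiv:2410.07291.

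\bibitem[LLM]{LLM}
E.~Le Donne, S.~Li, and T.~Moisala, \emph{G\^ateaux differentiability on infinite-dimensional Carnot groups}, arXiv:1812.07375. Published as \emph{Infinite-dimensional Carnot groups and G\^ateaux differentiability}, J. Geom. Anal. \textbf{31} (2021), 1756--1785.

\bibitem[MP]{MP}
T.~Moisala and E.~Pasqualetto, \emph{Direct limits of infinite-dimensional Carnot groups}, arXiv:2101.03979.

\bibitem[MSC]{MSC}
R.~Monti and F.~Serra Cassano, \emph{Surface measures in Carnot-Carath\'eodory spaces}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 339--376.

\bibitem[NZ]{NZ}
A.~Nekvinda and L.~Zaj\'{\i}\v{c}ek, \emph{A simple proof of the Rademacher theorem}, \v{C}asopis P\v{e}st. Mat. \textbf{113} (1988), 337--341.

\bibitem[Pan]{Pansu}
P.~Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

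\bibitem[PS]{PS}
A.~Pinamonti and G.~Speight, \emph{Porosity, differentiability and Pansu's theorem}, J. Geom. Anal. \textbf{27} (2017), 2055--2080; arXiv:1603.04818.

\bibitem[PZ]{PZ}
D.~Preiss and L.~Zaj\'{\i}\v{c}ek, \emph{Directional derivatives of Lipschitz functions}, Israel J. Math. \textbf{125} (2001), 1--27.

\end{thebibliography}

\end{document}
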